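\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[text={6in,8.6in},centering]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dv}{\,{\rm d}V_g}
\newcommand{\dd}{\,{\rm d}}
\DeclareMathOperator{\Div}{div}
\numberwithin{equation}{section}

\begin{document}

\title[Radial solutions on Riemannian models]{A short proof of the classification of radial\\ solutions to $-\Delta_g u=e^u$ on Riemannian models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berchio, Ferrero, Ganguly and Roychowdhury classified the radial solutions of $-\Delta_g u=e^u$ on Riemannian models of dimension $N\ge2$ according to their decay, their stability and their mutual intersections. We give a short and self-contained proof of the whole classification, based on integration by parts and de l'H\^opital's rule. The proof also sharpens two of the statements. For $2\le N\le 9$, the stability threshold for the value at the pole is at least $\log(\frac98\lambda_1(M))$, where $\lambda_1(M)$ is the bottom of the spectrum. For $N\ge10$, convexity of the warping function suffices for all radial solutions to be stable.
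\end{abstract}

\maketitle

\section{Introduction}

Consider a Riemannian model $(M,g)$ of dimension $N\ge2$, with pole $o$ and metric
\[
g={\rm d}r^2+\psi(r)^2\,{\rm d}\omega^2,\qquad r>0,\ \omega\in\mathbb S^{N-1},
\]
where $r$ is the distance from $o$ and ${\rm d}\omega^2$ is the round metric. The subject of this note is the family of regular radial solutions of
\begin{equation}\label{eq}
-\Delta_g u=e^u\qquad\text{in }M,
\end{equation}
which is parametrized by the value $\alpha=u(o)$.

In $\R^N$ the study of this family goes back to Joseph and Lundgren \cite{JL}. Its members are unstable and cross each other if $N\le9$, while they are stable and ordered if $N\ge10$, see \cite{Farina,Tello}. The weighted equation $-\Delta u=K(|x|)e^u$ is treated in \cite{Bae,BN}. On models, power nonlinearities were studied in \cite{BFG,MS}, and stable solutions in geodesic balls in \cite{CS}.

Equation \eqref{eq} was settled by Berchio, Ferrero, Ganguly and Roychowdhury \cite{BFGR} for a class of models that contains the hyperbolic space. They determined the behaviour of solutions at infinity and found that, for $N\le9$, stability and ordering hold up to a finite threshold value of $\alpha$. Their proof takes about twenty lemmas and relies on arguments from \cite{BFG} and on the Liouville theorem of \cite{Farina}. For the hyperbolic space, Jiang and Zhou \cite{JZ} have recently obtained stability and intersection results, also with H\'enon weights, by a change of variables that reduces them to Euclidean theorems such as those of \cite{Bae,BN}.

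We prove all the theorems of \cite{BFGR} directly, using no result from the literature beyond standard calculus. There are five steps.
\begin{itemize}
\item[-] The asymptotic behaviour comes from applying de l'H\^opital's rule to $(e^{-u})'$. This replaces the six lemmas of \cite[Section 4]{BFGR}.
\item[-] The link between stability and ordering comes from the convexity of $e^u$ alone. We need neither differentiability in $\alpha$ nor a comparison of first intersection points.
\item[-] The strict lower bound for the threshold comes from one integration by parts against $\nabla_g u$. This replaces a minimization and compactness argument, and it gives an explicit gap.
\item[-] Instability for large $\alpha$ and $N\le9$ comes from an a priori bound in the unit ball, with no blow-up and no Liouville theorem.
\item[-] Stability for $N\ge10$ comes from one monotone quantity and Hardy's inequality.
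\end{itemize}

Several of the ingredients are known. The second step is the Euclidean argument of Miyamoto and Naito \cite[Lemmas 2.2--2.4]{MN}, who attribute it to Hasegawa; half of it is also in \cite[Section 6]{BFGR}. The test function in the fourth step is that of Crandall and Rabinowitz \cite{CR}. The barrier in the fifth step is taken from \cite{BFGR}, where it is also handled by a Wronskian, and the use of Hardy's inequality to prove stability is standard, see \cite{BV}. The energy function of Section \ref{s3} is the one used in \cite{BFGR}, and Lemma \ref{field} is the classical vector field method for Hardy inequalities. We have not seen elsewhere the argument of Section \ref{s4}, the estimate of Lemma \ref{small}, or the identity \eqref{mono}.

The results are stated in Section \ref{s2}. Global existence and asymptotics are proved in Sections \ref{s3} and \ref{s4}. Section \ref{s5} contains five lemmas on stability, from which the remaining theorems are read off in Section \ref{s6}. The Appendix shows that the same lemmas cover the flat case.

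\section{Setting and main results}\label{s2}

\subsection{Notations}
Throughout the paper $N\ge2$, and $\psi$ satisfies
\begin{gather}
\psi\in C^2([0,\infty)),\qquad \psi(0)=\psi''(0)=0,\qquad \psi'(0)=1,\tag{A1}\label{A1}\\
\psi'(r)>0\quad\text{for all }r>0.\tag{A2}\label{A2}
\end{gather}
We write $B_R$ for the geodesic ball of radius $R$ centred at $o$ and ${\rm d}V_g$ for the volume measure. We drop the subscript $g$ from gradients, norms and divergences, and we set
\[
S=\psi^{N-1},\qquad H=\frac{\psi'}{\psi},\qquad \Theta(r)=\frac1{S(r)}\int_0^rS\dd s .
\]
For a radial function $\xi$ one has $\Div(\xi\,\partial_r)=\xi'+(N-1)H\xi$. In particular $\Div(\Theta\,\partial_r)=1$. The regular radial solutions of \eqref{eq} are the solutions of
\begin{equation}\label{ode}
u''+(N-1)Hu'+e^u=0\quad(r>0),\qquad u(0)=\alpha,\quad u'(0)=0 .
\end{equation}

\begin{proposition}\label{exist}
For every $\alpha\in\R$, problem \eqref{ode} has a unique solution $u=u_\alpha$, and it is defined on $[0,\infty)$. It satisfies $u'<0$ for $r>0$ and
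\begin{equation}\label{energy}
(u')^2+2e^u\le 2e^\alpha .
\end{equation}
Moreover, $u_\alpha$ depends continuously on $\alpha$, uniformly on bounded intervals.
\end{proposition}

\subsection{Asymptotic behaviour}
The assumptions of \cite{BFGR} at infinity are
\begin{gather}
\lim_{r\to\infty}H(r)=\Lambda\in(0,\infty],\tag{A3}\label{A3}\\
\text{if $\Lambda=\infty$, then }(\log H)'=O(1)\text{ as }r\to\infty.\tag{A4}\label{A4}
\end{gather}
Under \eqref{A3} we have $S\to\infty$, so $\Theta\to1/((N-1)\Lambda)$ by de l'H\^opital's rule. Since also $\Theta(r)\le r$, the function $\Theta$ is then bounded.

\begin{theorem}\label{asym}
Assume \eqref{A1}--\eqref{A4} and let $u=u_\alpha$.
\begin{itemize}
\item[$(i)$] If $\psi/\psi'\in L^1(0,\infty)$, then $\lim_{r\to\infty}u(r)\in(-\infty,\alpha)$.
\item[$(ii)$] If $\psi/\psi'\notin L^1(0,\infty)$, then
\[
u(r)=-\log\int_0^r\frac{\psi}{\psi'}\dd s+\log(N-1)+o(1)\qquad\text{as }r\to\infty .
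\]
In particular $u(r)/\log\int_0^r(\psi/\psi')\dd s\to-1$, and $u(r)/\log r\to-1$ if $\Lambda<\infty$.
\end{itemize}
\end{theorem}

\subsection{Stability and intersections}

\begin{definition}
A solution $u$ of \eqref{eq} is \emph{stable} if
\begin{equation}\label{stab}
\int_Me^uv^2\dv\le\int_M|\nabla v|^2\dv\qquad\text{for all }v\in C_c^\infty(M),
\end{equation}
and \emph{unstable} otherwise. Two radial solutions \emph{intersect} if they agree at some $r>0$.
\end{definition}

By density, \eqref{stab} extends to Lipschitz functions with compact support. We denote by $\lambda_1(M)$ the largest $\lambda$ such that $\lambda\int_Mv^2\dv\le\int_M|\nabla v|^2\dv$ for all $v\in C_c^\infty(M)$.

\begin{theorem}\label{link}
Assume \eqref{A1}--\eqref{A2}.
\begin{itemize}
\item[$(i)$] Two distinct stable radial solutions do not intersect.
\item[$(ii)$] If $u_\alpha$ is unstable, then it intersects $u_\beta$ for every $\beta>\alpha$.
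\end{itemize}
\end{theorem}

\begin{theorem}\label{low}
Let $2\le N\le9$ and assume \eqref{A1}--\eqref{A3}. There is $\eta\in\R$ such that $u_\alpha$ is stable for $\alpha\le\eta$ and unstable for $\alpha>\eta$. Moreover $\lambda_1(M)>0$ and
\[
\eta\ge\log\big(\tfrac98\lambda_1(M)\big)>\log\lambda_1(M).
\]
\end{theorem}

\begin{theorem}\label{high}
Let $N\ge10$, and assume \eqref{A1}--\eqref{A2} and $\psi''\ge0$. Then $u_\alpha$ is stable for every $\alpha\in\R$.
\end{theorem}

\begin{theorem}\label{inter}
Let $\alpha\ne\beta$.
\begin{itemize}
\item[$(i)$] In the setting of Theorem \ref{low}, $u_\alpha$ and $u_\beta$ do not intersect if $\alpha,\beta\le\eta$.
\item[$(ii)$] In the setting of Theorem \ref{low}, $u_\alpha$ and $u_\beta$ intersect if $\alpha,\beta>\eta$.
\item[$(iii)$] In the setting of Theorem \ref{high}, $u_\alpha$ and $u_\beta$ do not intersect.
\end{itemize}
\end{theorem}

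\begin{remark}
These statements contain those of \cite[Section 2]{BFGR}. There, the inequality $\eta>\log\lambda_1(M)$ is obtained only when $\psi/\psi'\notin L^1(0,\infty)$, and with no explicit gap. The results for $N\ge10$ are obtained under \eqref{A1}--\eqref{A3} and
\begin{equation}\tag{A5}\label{A5}
\psi\in C^3([0,\infty)),\qquad(\log\psi')''>0\quad\text{for }r>0 .
\end{equation}
Condition \eqref{A5} implies $\psi''\ge0$, because it makes $\psi''/\psi'$ increasing and $\psi''(0)=0$.
\end{remark}

\section{Proof of Proposition \ref{exist}}\label{s3}

Problem \eqref{ode} is equivalent to $u(0)=\alpha$ together with
\begin{equation}\label{flux}
-u'(r)=\frac1{S(r)}\int_0^rSe^u\dd s .
\end{equation}
As $S$ is increasing, the contraction principle applied to the integrated form of \eqref{flux} gives a local solution. By \eqref{flux}, $u'<0$ for $r>0$. The function $F=\frac12(u')^2+e^u$ satisfies
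\begin{equation}\label{Fprime}
F'=-(N-1)H(u')^2\le0,\qquad F(0)=e^\alpha ,
\end{equation}
which proves \eqref{energy}. Thus $u$ and $u'$ stay bounded on bounded intervals, and $u$ is global. Finally, if $\beta\le\alpha$, then \eqref{flux} shows that $d=|u_\alpha-u_\beta|$ satisfies $d(r)\le\alpha-\beta+Re^\alpha\int_0^rd(s)\dd s$ on $[0,R]$. Gronwall's lemma gives uniqueness and continuous dependence. \qed

\section{Proof of Theorem \ref{asym}}\label{s4}

The functions $F$ and $e^u$ are positive and decreasing, so $(u')^2=2(F-e^u)$ has a limit at infinity. By \eqref{Fprime} the function $H(u')^2$ is integrable, so \eqref{A3} forces $u'\to0$.

Put $k=1/\Lambda$ if $\Lambda<\infty$, and $k=1/H$ if $\Lambda=\infty$. In both cases $k$ is positive and bounded, $kH\to1$ and $k'\to0$; in the second case the last limit follows from $k'=-k(\log H)'$ and \eqref{A4}. Hence $G=kSe^u$ satisfies
\begin{equation}\label{G}
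G'=\big(k'+(N-1)kH+ku'\big)Se^u=\big(N-1+o(1)\big)Se^u\qquad\text{as }r\to\infty.
\end{equation}
In particular $(\log G)'\ge1/(2\sup k)$ for large $r$, and so $G\to\infty$. By \eqref{flux}, \eqref{G} and de l'H\^opital's rule,
\[
\frac{(e^{-u})'}{k}=\frac1G\int_0^rSe^u\dd s\longrightarrow\frac1{N-1},\qquad\text{that is,}\qquad (e^{-u})'\sim\frac1{N-1}\,\frac{\psi}{\psi'} .
\]
If $\psi/\psi'$ is integrable, it follows that $e^{-u}$ is bounded. Since $u$ is strictly decreasing, this is $(i)$. Otherwise $e^{-u(r)}\sim\frac1{N-1}\int_0^r(\psi/\psi')\dd s$, and $(ii)$ follows by taking logarithms. For its last assertion, note that the integral is asymptotic to $r/\Lambda$ when $\Lambda<\infty$. \qed

\begin{remark}
The choice $k=(N-1)\Theta$ also satisfies \eqref{G}, and it does not require \eqref{A4}. Therefore $(e^{-u})'\sim\Theta$ under \eqref{A1}--\eqref{A3} alone. The corresponding role of $\Theta$ for power nonlinearities was found by Muratori and Soave \cite{MS}.
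\end{remark}

\section{Lemmas on stability and intersections}\label{s5}

Let $\mathcal S=\{\alpha\in\R:\ u_\alpha\text{ is stable}\}$. Every proof of stability below consists in choosing a vector field in the following lemma.

\begin{lemma}\label{field}
Let $X$ be a $C^1$ vector field on $M\setminus\{o\}$ with $|X|=o(r^{1-N})$ as $r\to0$. If $W\in C(M)$ and $W\le\Div X-|X|^2$ in $M\setminus\{o\}$, then
\[
\int_MWv^2\dv\le\int_M|\nabla v|^2\dv\qquad\text{for all }v\in C_c^\infty(M).
\]
\end{lemma}

\begin{proof}
We have $\Div(v^2X)=v^2\Div X+2v\langle X,\nabla v\rangle\ge Wv^2-|\nabla v|^2$. Integrate over $M\setminus B_\varepsilon$ and let $\varepsilon\to0$. The flux through $\partial B_\varepsilon$ tends to zero.
\end{proof}

\begin{lemma}\label{order}
If $\beta<\alpha$, then
\[
u_\alpha\text{ is stable}\quad\Longrightarrow\quad u_\beta<u_\alpha\text{ in }M\quad\Longrightarrow\quad u_\beta\text{ is stable}.
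\]
Consequently $\mathcal S$ is either empty, or $\R$, or an interval $(-\infty,\eta]$ with $\eta\in\R$.
\end{lemma}

\begin{proof}
Let $w=u_\alpha-u_\beta$, so that $w(0)>0$ and $-\Delta_gw=e^{u_\alpha}-e^{u_\beta}$. By strict convexity,
\[
e^{u_\beta}w<-\Delta_gw<e^{u_\alpha}w\qquad\text{wherever }w>0 .
\]
Suppose that $w$ has a first zero $R$. Multiplying the second inequality by $w$ and integrating, we get $\int_{B_R}|\nabla w|^2\dv<\int_{B_R}e^{u_\alpha}w^2\dv$. So $w$, extended by zero outside $B_R$, shows that $u_\alpha$ is unstable. This proves the first implication.

If $w>0$ in $M$, then $X=-\nabla w/w$ satisfies $\Div X-|X|^2=-\Delta_gw/w>e^{u_\beta}$, and $u_\beta$ is stable by Lemma \ref{field}. This proves the second implication, which makes no use of radial symmetry.

Finally, $\mathcal S$ is closed, since \eqref{stab} is preserved under locally uniform convergence of $u$.
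\end{proof}

\begin{lemma}\label{small}
If \eqref{A3} holds, then $\lambda_1(M)>0$, and $u_\alpha$ is stable whenever $e^\alpha\le\frac98\lambda_1(M)$.
\end{lemma}

\begin{proof}
For $X=c\,\Theta\,\partial_r$ we have $\Div X-|X|^2=c-c^2\Theta^2$. As $\Theta$ is bounded, this is at least $c/2$ for small $c>0$. Hence $\lambda_1(M)>0$ by Lemma \ref{field}.

Now let $u=u_\alpha$ and $X=-2\nabla u$. By \eqref{eq} and \eqref{energy},
\[
\Div X-|X|^2=2e^u-4(u')^2\ge10e^u-8e^\alpha .
\]
If $8e^\alpha\le9\lambda_1(M)$, then Lemma \ref{field} gives
\[
10\int_Me^uv^2\dv\le\int_M|\nabla v|^2\dv+8e^\alpha\int_Mv^2\dv\le10\int_M|\nabla v|^2\dv . \qedhere
\]
\end{proof}

\subsection{Low dimensions}

\begin{lemma}\label{bounded}
If $2\le N\le9$, then $\mathcal S$ is bounded above.
\end{lemma}

\begin{proof}
Let $u=u_\alpha$ be stable. We denote by $C$ various constants that depend only on $N$ and $\psi$. Since $u\ge u(1)$ in $B_1$, the choice $v=(1-r)_+$ in \eqref{stab} gives $u(1)\le C$.

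Put $w=u-u(1)$, $q=\frac95$ and $p=2q+1$. What matters is that $q<2$ and $N<2p$. We test \eqref{stab} with $v=(e^{qw}-1)_+$ and then integrate by parts, using \eqref{eq}:
\[
\int_{B_1}e^u(e^{qw}-1)^2\dv\le\frac q2\int_{B_1}\big\langle\nabla u,\nabla(e^{2qw}-1)\big\rangle\dv=\frac q2\int_{B_1}e^u(e^{2qw}-1)\dv .
\]
Dividing by $e^{u(1)}$ and expanding the square, we obtain
\[
\Big(1-\frac q2\Big)\int_{B_1}e^{pw}\dv\le2\int_{B_1}e^{(q+1)w}\dv .
\]
As $q+1<p$, Young's inequality yields $\int_{B_1}e^{pw}\dv\le C$. Now $w$ is decreasing and $\psi(r)$ is comparable to $r$ on $(0,1]$, so $r^Ne^{pw(r)}\le C$ there. Thus $e^{u(r)}\le Cr^{-N/p}$, and \eqref{flux} gives $-u'(r)\le Cr^{1-N/p}$ on $(0,1]$. Since $N/p<2$,
\[
\alpha=u(1)-\int_0^1u'\dd r\le C . \qedhere
\]
\end{proof}

\subsection{High dimensions}

\begin{lemma}\label{barrier}
Let $N\ge10$ and $\psi''\ge0$. Then every $u=u_\alpha$ satisfies $e^u<2(N-2)H^2$ in $(0,\infty)$.
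\end{lemma}

\begin{proof}
Put $\mu=\frac{N-2}2\ge4$ and
\[
w=\log(4\mu H^2)-u,\qquad E=(\mu w-2)\,\psi^\mu\psi'-\psi^{\mu+1}u' .
\]
We must show that $w>0$. As $r\to0$ we have $w\sim-2\log r$, so $w\to+\infty$ and $E\to0$. Recalling \eqref{ode} and $N-1=2\mu+1$, we compute
\begin{gather*}
w'=2\frac{\psi''}{\psi'}-2H-u',\qquad
\frac{(\psi^\mu\psi')'}{\psi^{\mu+1}}=\mu H^2+\frac{\psi''}{\psi},\\
-\frac{(\psi^{\mu+1}u')'}{\psi^{\mu+1}}=e^u+\mu Hu'=4\mu H^2e^{-w}+\mu Hu' .
\end{gather*}
The terms containing $u'$ cancel in $E'$, and we are left with
\begin{equation}\label{mono}
\frac{E'}{\psi^{\mu+1}}=\mu H^2\big[\mu w-4(1-e^{-w})\big]+(\mu w+2\mu-2)\frac{\psi''}{\psi} .
\end{equation}
The right-hand side is positive wherever $w>0$, because there $1-e^{-w}<w$, while $\mu\ge4$ and $\psi''\ge0$. So if $w$ had a first zero $R$, we would have $E(R)>0$, and hence
\[
w'(R)\ge-2H(R)-u'(R)=\frac{E(R)}{\psi(R)^{\mu+1}}>0 .
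\]
This is impossible at the first zero of a positive function.
\end{proof}

\section{Proofs of Theorems \ref{link}--\ref{inter}}\label{s6}

\subsection{Proof of Theorem \ref{link}}
Statement $(i)$ follows from the first implication of Lemma \ref{order}. For $(ii)$, if $u_\beta$ did not intersect $u_\alpha$, then $u_\alpha<u_\beta$ in $M$, and $u_\alpha$ would be stable by the second implication. \qed

\subsection{Proofs of Theorems \ref{low} and \ref{high}}
In the setting of Theorem \ref{low}, the set $\mathcal S$ contains $\log(\frac98\lambda_1(M))$ by Lemma \ref{small}, and it is bounded above by Lemma \ref{bounded}. By Lemma \ref{order} it has the form $(-\infty,\eta]$.

In the setting of Theorem \ref{high}, let $\mu=\frac{N-2}{2}\ge 4$ and $X=\mu H\,\partial_r$, so that $|X|=O(1/r)$ at the pole. Since $H'=\psi''/\psi-H^2$, Lemma \ref{barrier} gives
\[
\Div X-|X|^2=\mu\frac{\psi''}{\psi}+\mu^2H^2\ge4\mu H^2>e^{u_\alpha} .
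\]
Hence $u_\alpha$ is stable by Lemma \ref{field}. \qed

\subsection{Proof of Theorem \ref{inter}}
In cases $(i)$ and $(iii)$ both solutions are stable, by Theorems \ref{low} and \ref{high}, and Theorem \ref{link}-$(i)$ applies. In case $(ii)$ the solution with the smaller initial value is unstable, and Theorem \ref{link}-$(ii)$ applies. \qed

\section*{Appendix: the Euclidean case}

Lemmas \ref{order} and \ref{bounded} and Theorem \ref{high} do not use \eqref{A3}, so they apply to $\psi(r)=r$. In this case $u_\alpha(r)=\alpha+u_0(e^{\alpha/2}r)$, and stability is invariant under this scaling. Thus $\mathcal S$ is either empty or $\R$. It is empty for $2\le N\le9$ by Lemma \ref{bounded}, and it is $\R$ for $N\ge10$ by Theorem \ref{high}. Together with Theorem \ref{link}, this recovers the Euclidean alternative recalled in the Introduction.

\end{document}
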